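\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[conjecture]{Question}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\co}{\colon\thinspace}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\rest}{\mathbin{\llcorner}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Parametric packings and minimal cycles]{Detecting minimal cycles with configuration spaces of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta$ be a nonzero mod $2$ homology class of codimension $k$ in a closed Riemannian $n$--manifold. How large can $N$ disjoint balls be, if each must travel around $\zeta$ independently of the others? Gromov observed that the least volume $V$ of a $k$--cycle meeting $\zeta$ an odd number of times limits the radius, and that for Riemannian products there is no other obstruction. We prove a converse to his bound for arbitrary manifolds. If $2k \geq n+3$, then for large $N$ the largest radius is comparable to $(V/N)^{1/k}$, with constants depending only on $n$. The corresponding statement holds for every $k$ if the balls may overlap a bounded number of times. In the limit of large overlap the bound becomes exact, so configuration spaces of small balls determine $V$.
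\end{abstract}
\maketitle

\section{Introduction}

This paper addresses a problem of Gromov about families of ball packings in a Riemannian manifold: which features of the manifold limit the size of the balls? We first describe the problem for loops, where it is easiest to picture, and then state our results.

Fix a loop in a closed Riemannian $n$--manifold $X$. Letting $N$ points run around the loop independently gives a torus in $X^N$. We would like to replace this torus by a homologous cycle in which the points are always the centers of disjoint balls of radius $r$. If a closed hypersurface crosses the loop an odd number of times, then somewhere in the cycle all $N$ centers lie on the hypersurface, so $Nr^{n-1}$ is bounded in terms of its area. When $X$ is the product of the hypersurface and a circle, nothing else gets in the way, because we can pack the hypersurface and give each ball its own circle to run on. In a general manifold there may be no room for $N$ separate tracks. Is the smallest cross-section still the only obstruction?

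Here is the general question. All homology and cohomology has $\mathbb{Z}_2$ coefficients. Let $X$ be connected, let $n = i + k$ with $i, k \geq 1$, and let $\zeta \in H_i(X)$ be nonzero. The \term{cross-section} $V = V(\zeta)$ is the least volume of a mod $2$ cycle of dimension $k$ whose intersection number with $\zeta$ is $1$. Let $\Conf^m_{N, r}(X)$ be the set of $(x_1, \ldots, x_N) \in X^N$ such that no point of $X$ lies in more than $m$ of the open balls $B(x_j, r)$. For $m = 1$ this is the usual configuration space of disjoint balls. We say that a homology class \term{fits} in a subset if it is represented by a cycle in that subset. Let $r_{N, m}$ be the supremal $r$, and let $m_{N, r}$ be the least $m$, such that $\zeta^{\times N} \in H_{iN}(X^N)$ fits in $\Conf^m_{N, r}(X)$.

These spaces come from Gromov's essay on parametric packing~\cite[Section~1]{Gromov}, which was motivated by Guth's work on families of cycles~\cite{Guth}. Gromov asks for the largest radius at which a given family can be realized by packings (items L and O), and he asks how much of the geometry of $X$ can be seen in the topology of its packing spaces (Question U1). He remarks that the known obstructions all seem to come from intersecting with cycles as above, a method he calls \term{homological localization}. He shows that the method is sharp for Riemannian products. He also notes that packings detect the volumes of certain minimal subvarieties, such as closed geodesics in nonnegative curvature or on surfaces. To our knowledge, no converse to the localization bound has been proved for general manifolds. We prove two. Let $\omega_k$ denote the volume of the unit ball in $\mathbb{R}^k$.

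\begin{theorem}\label{main}
There is a constant $c > 0$, depending only on $n$, such that
\[c\, mV \leq \liminf_{N \rightarrow \infty} N\omega_k r_{N, m}^k \leq \limsup_{N \rightarrow \infty} N\omega_k r_{N, m}^k \leq mV\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $2k \geq n + 3$ and $m \geq 1$;
\item[(b)] $k$ is arbitrary, and $m$ is sufficiently large in terms of $X$ and $\zeta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{exact}
For every $X$ and $\zeta$ we have
\[\lim_{r \rightarrow 0}\ \lim_{N \rightarrow \infty} \frac{N\omega_k r^k}{m_{N, r}} = V.\]
\end{theorem}

Some restriction on $k$ is needed for disjoint balls: when $2k \leq n$, the class $\zeta^{\times N}$ may not even fit in the space of $N$ distinct points. For disjoint balls we do not settle the cases $2k = n+1$ and $2k = n+2$, and we do not find the optimal constant.

The main idea is taken from Alpert's paper on disks and segments~\cite{Alpert}. To study whether many objects can move independently, she restricts a product of cohomology classes, one for each object, to subsets of the configuration space. With the Lusternik-Schnirelmann theorem she shows that deleting a point from the container costs nothing in the limit, because only one object at a time can occupy that point. We use the same device to delete the discontinuities of a rule. Our rule steers each ball away from the places that earlier balls have crowded. It cannot be made continuous, but we arrange that only boundedly many balls at a time are at a discontinuity.

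Section~\ref{background} collects the standard tools and proves the localization bound. Section~\ref{one} shows how to steer a single ball, and Section~\ref{many} steers many balls and proves Theorem~\ref{exact}. Section~\ref{labels} gives a way of attaching labels to the cells of a cycle. Sections~\ref{bounded} and~\ref{disjoint} use these labels to separate the balls, proving parts (b) and (a) of Theorem~\ref{main}.

\section{Background information about cycles}\label{background}

We begin with the results that we use without proof. The first can be found in~\cite[Chapter~1]{CLOT}.

\begin{theorem}[Lusternik-Schnirelmann theorem]\label{ls}
If cohomology classes $\eta_1, \ldots, \eta_N$ vanish on open sets $U_1, \ldots, U_N$ respectively, then their cup product vanishes on $U_1 \cup \cdots \cup U_N$.
\end{theorem}

Poincar\'e-Lefschetz duality turns questions about fitting into questions about restriction. If $P$ is a compact subpolyhedron of a closed manifold, then a homology class fits in $P$ if and only if its dual class vanishes on the complement of $P$. It fits in the complement if and only if its dual class vanishes on $P$. We write $\eta \in H^k(X)$ for the dual of $\zeta$, so that $\eta^{\times N}$ is the dual of $\zeta^{\times N}$.

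\begin{theorem}[\cite{BDG, Bowditch}]\label{triangulation}
There is $\Lambda = \Lambda(n)$ such that for every sufficiently small $\rho$, the manifold $X$ has a smooth triangulation $K_\rho$ whose piecewise flat metric with all edges of length $\rho$ is $\Lambda$--bi-Lipschitz to the given metric.
\end{theorem}

In particular, the simplices of $K_\rho$ have diameter at most $\Lambda\rho$. For fixed $t$ and small $\rho$, the number of simplices that meet a ball of radius $t\rho$ is bounded in terms of $n$ and $t$.

In the definition of $V$, a cycle is a flat cycle mod $2$ and its volume is its mass $\Mass$. We use the basic theory of such cycles~\cite{Fleming}, \cite[4.2.26]{Federer}. They compute singular homology, and two cycles that are close enough in the flat norm are homologous. Cycles of finite mass are rectifiable, and a sequence of cycles of bounded mass has a convergent subsequence. Thus $V$ is positive and is attained by some cycle $T$ with $\eta(T) = 1$. By the monotonicity formula~\cite{Simon}, the mass measure of this minimizer satisfies
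\[\|T\|(B(y, r)) \geq (1 - C_X r)\,\omega_k r^k \qquad \text{for all } y \in \spt T \text{ and all small } r,\]
where $C_X$ depends only on $X$. The next proposition is Gromov's localization bound.

\begin{proposition}\label{localization}
If $r$ is small and $\zeta^{\times N}$ fits in $\Conf^m_{N, r}(X)$, then
\[(1 - C_X r)\, N\omega_k r^k \leq mV.\]
\end{proposition}

\begin{proof}
The class $\zeta^{\times N}$ has intersection number $1$ with $T^{\times N}$, so every cycle representing it contains a configuration with all $x_j$ in $\spt T$. For that configuration, the sum of the numbers $\|T\|(B(x_j, r))$ is at least $(1 - C_X r)N\omega_k r^k$ and at most $m\Mass(T)$.
\end{proof}

This gives the upper bound in Theorem~\ref{main}. Two examples show what a converse has to deal with. First, let $X = \mathbb{RP}^n$ with $2k \leq n$. Then $\eta^2 \neq 0$, so $\eta^{\times N}$ is nonzero on the diagonal $\{x_1 = x_2\}$, and every cycle representing $\zeta^{\times N}$ contains a collision.

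Second, suppose that we give each ball its own cycle in the class $\zeta$, with the cycles at distance $2r$ from each other. Let $V'$ be the least volume of a cycle in this class. Simplicial approximation in $K_{r/2\Lambda}$ shows that the $r$--neighborhood of each cycle has volume at least a constant times $V'r^k$. Thus $Nr^k$ is at most a constant times $\vol(X)/V'$. Freedman and Hastings~\cite{FH} construct manifolds with $n = 11$ and $i = 4$ for which $VV'/\vol(X)$ is arbitrarily large. So Theorem~\ref{main}(a) cannot be proved with separate tracks: the route of one ball has to depend on where the others are.

\section{One ball}\label{one}

Think of a probability measure $\nu$ on $X$ as recording which places are crowded. The following lemma says that one more ball can travel around $\zeta$ without meeting too much of $\nu$.

\begin{lemma}\label{one-ball}
For every $\varepsilon > 0$ there is $R_0 > 0$ such that for every $R < R_0$ and every probability measure $\nu$ on $X$, the class $\zeta$ fits in
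\[\{x \in X : \nu(B(x, R)) \leq (1 + \varepsilon)\,\omega_k R^k/V\}.\]
\end{lemma}

\begin{proof}
Suppose that the statement fails for radii $R_l \rightarrow 0$ and measures $\nu_l$. We put
\[\theta_l = (1 + \varepsilon)\,\omega_k R_l^k/V, \qquad F_l = \{x : \nu_l(B(x, R_l)) > \theta_l\},\]
and we fix a small $\delta > 0$. Let $A_l$ be the union of the closed simplices of $K_{\delta R_l/\Lambda}$ that meet $F_l$. Because $\zeta$ does not fit in the complement of $A_l$, the class $\eta$ is nonzero on $A_l$. So there is a simplicial $k$--cycle $T_l$ in $A_l$ with $\eta(T_l) = 1$.

A $2R_l$--separated subset of $F_l$ has at most $1/\theta_l$ points, so $A_l$ is covered by at most $1/\theta_l$ balls of radius $3R_l$. Each of these meets a bounded number of simplices, and each $k$--simplex has volume $O(R_l^k)$. Thus $\Mass(T_l)$ is bounded. We pass to a subsequence converging to a rectifiable cycle $T$, so quickly that the flat norms of $T_l - T$ have finite sum. Then $\eta(T) = 1$, so $\Mass(T) \geq V$.

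Near almost every point, $T$ agrees with a $C^1$ submanifold except on a set of density zero. By the Vitali covering theorem there are finitely many closed balls $D_\alpha$, with disjoint neighborhoods $D_\alpha^+$ and $(1 + \delta)$--Lipschitz maps $\pi_\alpha \co D_\alpha^+ \rightarrow \mathbb{R}^k$ (projections to tangent planes), such that
\[\sum_\alpha \Mass\big((\pi_\alpha)_\#(T \rest D_\alpha)\big) \geq (1 - \delta)V.\]
We choose the radii so that $T_l \rest D_\alpha \rightarrow T \rest D_\alpha$, which by slicing is true for almost every radius. A mod $2$ chain of dimension $k$ in $\mathbb{R}^k$ is a measurable set, and its flat norm is its measure. So for large $l$ the sets $P_\alpha = \pi_\alpha(\spt T_l \cap D_\alpha)$ satisfy
\[\sum_\alpha \vol_k(P_\alpha) \geq (1 - 2\delta)V.\]

Every point of $\spt T_l$ is within $\delta R_l$ of $F_l$. Therefore, for large $l$, the pushforward of $\nu_l\vert_{D_\alpha^+}$ by $\pi_\alpha$ gives measure at least $\theta_l$ to every ball of radius $(1 + \delta)^2R_l$ centered in $P_\alpha$. Integrating over $P_\alpha$, we obtain
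\[\theta_l \vol_k(P_\alpha) \leq \omega_k (1 + \delta)^{2k}R_l^k\, \nu_l(D_\alpha^+).\]
Summing over $\alpha$ gives $(1 + \varepsilon)(1 - 2\delta) \leq (1 + \delta)^{2k}$, which is false for small $\delta$.
\end{proof}

\section{Many balls}\label{many}

In this section we prove the following proposition, from which Theorem~\ref{exact} follows quickly. For a triangulation $K$, we write $K^{(d)}$ for its $d$--skeleton and give $K^N$ the product cell structure.

\begin{proposition}\label{spread}
Let $0 < \varepsilon \leq 1$, let $r$ be sufficiently small, and let $K$ be a smooth triangulation of $X$ whose simplices have diameter at most $\varepsilon r$. There is a number $E \geq 1$ such that for all large $N$, the class $\zeta^{\times N}$ is represented by a cellular cycle in $K^N$ whose cells $\sigma_1 \times \cdots \times \sigma_N$ have the following properties.
\begin{enumerate}
\item[(i)] Every $\sigma_j$ has dimension at most $i + 1$, and all but at most $E$ of them have dimension at most $i$.
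\item[(ii)] No open ball of radius $r$ meets more than $(1 + 4\varepsilon)^{k+1}N\omega_k r^k/V$ of the $\sigma_j$.
\end{enumerate}
\end{proposition}

The balls are divided into blocks, and each block responds to the crowding caused by the earlier blocks. The response is the exponential-weights form of Blackwell's strategy for repeated games~\cite{Blackwell, CL}. Each ball rounds the crowding data to its own grid, and the grids are shifted relative to each other as in the covering trick of Kolmogorov and Ostrand~\cite{Ostrand}. The walls of these grids play the role of the deleted point in~\cite[Section~4]{Alpert}.

\begin{proof}
Let $q_1, \ldots, q_p$ be an $\varepsilon r$--dense set of points. For each $\alpha$ we choose a continuous function $\varphi_\alpha \co X \rightarrow [0, 1]$ that equals $1$ on $B(q_\alpha, (1 + 2\varepsilon)r)$ and vanishes outside $B(q_\alpha, (1 + 3\varepsilon)r)$. We put $\varphi = (\varphi_1, \ldots, \varphi_p)$. Given a probability vector $w \in \mathbb{R}^p$, we apply Lemma~\ref{one-ball} with $R = (1 + 4\varepsilon)r$ to the measure that has mass $w_\alpha$ at each $q_\alpha$. The resulting cycle is homologous to a simplicial $i$--cycle $z_w$ within the union of the simplices that meet it. Then $z_w$ represents $\zeta$, and
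\[w \cdot \varphi(x) \leq \theta := (1 + \varepsilon)(1 + 4\varepsilon)^k\omega_k r^k/V \qquad \text{for all } x \in \spt z_w.\]

Next we choose the constants. Let $\gamma > 0$ satisfy $\theta + 4\gamma = (1 + 4\varepsilon)^{k+1}\omega_k r^k/V$. We pick $\lambda > 0$ with $(\log p)/\lambda \leq \gamma$ and an integer $b$ with $2\lambda/b \leq \gamma$. For $s \in \mathbb{R}^p$ we put
\[\Phi(s) = \frac{1}{\lambda}\log \sum_\alpha e^{\lambda s_\alpha}, \qquad w(s) = \nabla\Phi(s).\]
Then $w(s)$ is a probability vector and $\Phi(s) \geq \max_\alpha s_\alpha$. The second derivative of $\Phi$ in a direction $u$ is $\lambda$ times the variance of $u$ under $w(s)$, so
\begin{equation}\label{taylor}
\Phi(s + u) \leq \Phi(s) + w(s) \cdot u + \tfrac{\lambda}{2}\|u\|_\infty^2.
\end{equation}
The map $w$ is Lipschitz, and we pick $\delta > 0$ such that $\|w(s) - w(s')\|_1 \leq \gamma$ whenever $\|s - s'\|_\infty \leq \delta$. We put $E = pb$ and suppose that $N \geq \max(b, E/\gamma)$.

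We divide $\{1, \ldots, N\}$ into $b$ consecutive blocks, each of size at most $2N/b$. For a configuration $\vec{x} \in X^N$, let $s^j(\vec{x}) \in \mathbb{R}^p$ be the sum of $\frac{1}{N}\varphi(x_l)$ over all $l$ in the blocks before the block of $j$. The \term{$j$th grid} is the union of the hyperplanes $s_\alpha \in \delta(\mathbb{Z} + j/N)$ in $\mathbb{R}^p$. For each open cube $O$ in its complement, let $z_O$ be the cycle $z_{w(s)}$ where $s$ is the center of $O$. We define an open set
\[U_j = \{\vec{x} : x_j \notin K^{(i+1)}\} \cup \bigcup_O \{\vec{x} : s^j(\vec{x}) \in O,\ x_j \notin \spt z_O\}.\]

We claim that the pullback $\eta_j$ of $\eta$ from the $j$th factor vanishes on $U_j$. Let $F = X \setminus K^{(i+1)}$. This set is empty or deformation retracts to a dual complex of dimension $k - 2$, so $H^{k-1}(F) = H^k(F) = 0$. The map $(s^j, x_j)$ sends $U_j$ into the union of the open sets
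\[\mathbb{R}^p \times F \qquad \text{and} \qquad \bigsqcup_O\, O \times (X \setminus \spt z_O).\]
The pullback of $\eta$ vanishes on the first set because $H^k(F) = 0$, and on the second by duality. Their intersection is $\bigsqcup_O O \times F$, which has no cohomology in degree $k - 1$. So the claim follows from the Mayer-Vietoris sequence. By Theorem~\ref{ls}, the class $\eta^{\times N}$ vanishes on $U_1 \cup \cdots \cup U_N$.

The cells that satisfy (i) and (ii) form a subcomplex of $K^N$. By duality, it remains to show that this subcomplex contains every configuration $\vec{x}$ that lies in no $U_j$. Let $\sigma_j$ be the smallest simplex containing $x_j$, and call $j$ \term{exceptional} if $s^j(\vec{x})$ lies on the $j$th grid. The vector $s^j(\vec{x})$ is the same for all $j$ in one block, and each of its $p$ coordinates is on a wall of at most one grid. So there are at most $E$ exceptional indices. Every $x_j$ lies in $K^{(i+1)}$, and if $j$ is not exceptional then $x_j$ lies on the cycle $z_O$ for the cube $O$ containing $s^j(\vec{x})$. This proves (i).

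It also shows that $w(s^j(\vec{x})) \cdot \varphi(x_j) \leq \theta + \gamma$ when $j$ is not exceptional. For exceptional $j$ this product is at most $1$. Applying \eqref{taylor} once for each block, we obtain
\[\max_\alpha \frac{1}{N}\sum_{j} \varphi_\alpha(x_j) \leq \frac{\log p}{\lambda} + (\theta + \gamma) + \frac{E}{N} + b \cdot \frac{\lambda}{2}\left(\frac{2}{b}\right)^2 \leq \theta + 4\gamma.\]
If $B(x, r)$ meets $\sigma_j$ and $q_\alpha$ is within $\varepsilon r$ of $x$, then $\varphi_\alpha(x_j) = 1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Taking products of cycles shows that $m_{N + N', r} \leq m_{N, r} + m_{N', r}$, so $m_{N, r}/N$ has a limit as $N \rightarrow \infty$. For any $\varepsilon \in (0, 1]$ and all small enough $r$, Propositions~\ref{localization} and~\ref{spread} give
\[\frac{1 - C_X r}{V} \leq \lim_{N \rightarrow \infty} \frac{m_{N, r}}{N\omega_k r^k} \leq \frac{(1 + 4\varepsilon)^{k+1}}{V}. \qedhere\]
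\end{proof}

The following consequence bears on Gromov's Question U1. It needs no assumption on curvature or on the regularity of minimizers.

\begin{corollary}
The images of the maps $H_*(\Conf^m_{N, r}(X)) \rightarrow H_*(X^N)$ determine, for every $v > 0$ and $1 \leq k < n$, the subspace of $H_k(X)$ spanned by the cycles of volume at most $v$. In particular, they determine the mod $2$ systoles of $X$.
\end{corollary}

\begin{proof}
By Theorem~\ref{exact} they determine $V(\zeta)$ for every $\zeta$. The subspace consists of the classes that have intersection number $0$ with every $\zeta$ for which $V(\zeta) > v$.
\end{proof}

\section{Choosing labels consistently}\label{labels}

The balls of Proposition~\ref{spread} are evenly spread at one scale, but many of them may share a simplex. To separate them we assign them to different lanes. An assignment chosen separately for each cell would not give a cycle, so we assign to each cell a mod $2$ sum of assignments, in such a way that the sums agree on common faces. Such systems are called designs in proof complexity~\cite{BCEIP}.

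Suppose that we have finitely many \term{variables} $v$, each with a finite nonempty set $A_v$ of \term{labels}, and that some pairs of labels of different variables are declared to \term{conflict}. Suppose that we also have numbers $\beta_{uv} = \beta_{vu} \geq 0$, with $\beta_{vv} = 0$, such that each label of $u$ conflicts with at most $\beta_{uv}\abs{A_v}$ labels of $v$. A set $S$ of variables is \term{sparse} if
\[\sum_{u \in S} \beta_{uv} \leq \tfrac{1}{3} \qquad \text{for every } v \in S.\]
Let $I(S)$ be the simplicial complex whose faces are the labelings of subsets of $S$ that have no conflicts. The proof of the next lemma adapts the nerve argument for chessboard complexes in~\cite{BLVZ}.

\begin{lemma}\label{acyclic}
If $S$ is sparse, then $\widetilde{H}_d(I(S)) = 0$ for all $d \leq \abs{S} - 2$.
\end{lemma}

\begin{proof}
All complexes here contain the empty face. We write $\kappa(I) \geq h$ to mean that $\widetilde{H}_d(I) = 0$ for all $d \leq h - 2$, which is automatic when $h \leq 0$. If $I$ is a union of subcomplexes, and every intersection of $t \geq 1$ of them has $\kappa \geq h - t + 1$, then $\kappa(I) \geq h$. This follows from the Mayer-Vietoris sequence by induction on the number of subcomplexes.

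We prove a stronger statement by induction on $\abs{S}$. Let $I$ be the subcomplex of $I(S)$ that uses only labels from given subsets $A'_v \subseteq A_v$, and put
\[e_v = 1 - \frac{\abs{A'_v}}{\abs{A_v}} + 2\sum_{u \in S}\beta_{uv}, \qquad D = \sum_{v \in S} \max\left(0, e_v - \tfrac{2}{3}\right).\]
The statement is that $\kappa(I) \geq \abs{S} - \lfloor 3D \rfloor$. When $A'_v = A_v$ for all $v$, we have $D = 0$, which gives the lemma.

If every $e_v$ is at least $1$, then $3D \geq \abs{S}$ and there is nothing to prove. Otherwise we fix $v$ with $e_v < 1$. A labeling of the other variables conflicts with fewer than $\abs{A'_v}$ labels of $v$, so the stars of the vertices in $A'_v$ cover $I$. Each star is a cone. An intersection of $t \geq 2$ stars is a complex of the same kind on $S \setminus \{v\}$, in which each $A'_u$ has lost at most $t\beta_{uv}\abs{A_u}$ labels. So each $e_u$ has increased by at most $(t - 2)\beta_{uv}$, and $3D$ has increased by at most $t - 2$. By the inductive hypothesis, the intersection has
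\[\kappa \geq (\abs{S} - 1) - \lfloor 3D \rfloor - (t - 2) = \abs{S} - \lfloor 3D \rfloor - t + 1,\]
as required.
\end{proof}

Now let $P$ be a finite regular cell complex, with a finite nonempty set of labels for each cell. The \term{labeled complex} $\widetilde{P}$ has one copy of a cell $\sigma$ for each way of labeling all the faces of $\sigma$, including $\sigma$ itself. The copies are glued by restricting labels to faces. We take the variables to be the pairs $(j, \tau)$, where $1 \leq j \leq N$ and $\tau$ is a cell of $P$; the labels of $(j, \tau)$ are those of $\tau$. For a cell $\sigma = \sigma_1 \times \cdots \times \sigma_N$ of $P^N$, let $S(\sigma)$ be the set of pairs $(j, \tau)$ such that $\tau$ is a face of $\sigma_j$. The cells of $\widetilde{P}^N$ over $\sigma$ are the labelings of $S(\sigma)$. Suppose that conflicts and numbers $\beta_{uv}$ are given for these variables.

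\begin{lemma}\label{lifting}
Let $Z$ be a cellular cycle in $P^N$ such that $S(\sigma)$ is sparse for each cell $\sigma$ of $Z$. Then $Z$ is the projection of a cellular cycle in $\widetilde{P}^N$ whose cells lie over cells of $Z$ and have no conflicts.
\end{lemma}

\begin{proof}
Subsets of sparse sets are sparse. By induction on $\abs{S}$, we choose for each sparse set $S$ a chain $\mu_S$ of dimension $\abs{S} - 1$ in $I(S)$. We let $\mu_\emptyset$ be the empty face, and we require that
\[\partial\mu_S = \sum_{v \in S} \mu_{S \setminus \{v\}}.\]
The right side is a cycle of dimension $\abs{S} - 2$, so Lemma~\ref{acyclic} provides $\mu_S$.

The chain $\mu_S$ is a sum of labelings of all of $S$. Comparing the terms of the equation in which $v$ is unlabeled, we see that erasing the label of $v$ turns $\mu_S$ into $\mu_{S \setminus \{v\}}$. Therefore, restricting the labelings to any subset $S'$ turns $\mu_S$ into $\mu_{S'}$. Taking $S' = \emptyset$ shows that $\mu_S$ has an odd number of terms.

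We send each cell $\sigma$ with $S(\sigma)$ sparse to the sum of the cells over it that appear in $\mu_{S(\sigma)}$. By the previous paragraph this is a chain map, and its composition with the projection is the identity. We apply it to $Z$.
\end{proof}

\section{Bounded overlap}\label{bounded}

In this section and the next, $C$ and $c$ denote positive constants that depend only on $n$. We fix a small $\rho$ and apply Proposition~\ref{spread} to $K = K_\rho$, with $\varepsilon = 1$ and $r = \Lambda\rho$. This gives a number $E$ and, for each large $N$, a cycle $Z$. In each cell of $Z$, any simplex of $K$ is a face of at most $L^k$ of the factors, where $L$ is an integer that tends to infinity with $N$ and satisfies
\begin{equation}\label{size-of-L}
L \leq C\rho\,(N/V)^{1/k}.
\end{equation}
Our goal is to separate the balls at the scale $\rho/L$. Each ball receives a $k$--digit lane number at each face of its simplex, and it changes lanes one digit at a time, as in a Clos switching network~\cite{Clos}.

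A \term{flag} of length $h$ is a sequence $\tau_1 \subseteq \cdots \subseteq \tau_h$ of simplices of $K$, with repetitions allowed.

\begin{lemma}\label{digits}
There is a complex $\widetilde{K}$ over $K$, obtained by repeatedly passing to labeled complexes, in which each cell over $\sigma$ assigns digits $a^1_\tau, \ldots, a^k_\tau \in \{1, \ldots, L\}$ to each face $\tau$ of $\sigma$. There is also a cycle $\widetilde{Z}$ in $\widetilde{K}^N$ that projects to $Z$, whose cells lie over cells of $Z$ and have the following property. For each flag $\tau_1 \subseteq \cdots \subseteq \tau_k$, at most $C$ factors have $\tau_k$ as a face and have any prescribed values of $a^1_{\tau_1}, \ldots, a^k_{\tau_k}$.
\end{lemma}

\begin{proof}
Let $Q = Q(n)$ be an integer bounding the number of flags of length at most $k$ that end at a given simplex, and put $M_h = (3Q)^hL^{k-h}$. We assign the digits in $k$ rounds. After round $h$, we require that for each flag of length $h$, at most $M_h$ factors have $\tau_h$ as a face and have any prescribed values of $a^1_{\tau_1}, \ldots, a^h_{\tau_h}$. Before the first round, at most $M_0$ factors have any given face.

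In round $h$ we apply Lemma~\ref{lifting} to the complex and the cycle produced so far. A label for a cell over $\tau$ consists of a digit $a^h_\tau \in \{1, \ldots, L\}$, together with a ticket in $\{1, \ldots, M_h\}$ for each flag of length $h$ ending at $\tau$. Consider two variables with different indices $j$ whose cells lie over the same $\tau$. We say that they \term{agree} along such a flag if their cells have the same values of $a^1_{\tau_1}, \ldots, a^{h-1}_{\tau_{h-1}}$. Two of their labels conflict if they have the same digit and also the same ticket for some flag along which the variables agree. There are no other conflicts.

We may take $\beta_{uv}$ to be the number of flags along which $u$ and $v$ agree, divided by $LM_h$. Within one cell of the cycle, a given variable agrees along a given flag with at most $M_{h-1}$ others. So the sums in the definition of sparse are at most $QM_{h-1}/(LM_h) = \frac{1}{3}$, and Lemma~\ref{lifting} applies. In the lifted cycle, factors that have the same $h$ digits along a flag have different tickets for that flag, so there are at most $M_h$ of them. The last bound is $M_k = (3Q)^k$.
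\end{proof}

Next we build a space that holds the lanes. Its points are tuples $y = (y^1, \ldots, y^k)$, where each $y^h$ is a function $\tau \mapsto y^h_\tau \in [0, 2]$ on the simplices of $K^{(i+1)}$. Let $Y$ be the set of tuples such that
\begin{itemize}
\item each $y^h$ has maximum value at least $1$;
\item the support of each $y^h$ is totally ordered by inclusion; and
\item each simplex in the support of $y^h$ is contained in each simplex in the support of $y^{h+1}$.
\end{itemize}
Then $Y$ is a union of closed unit cubes of the integer lattice, and we measure distance in $Y$ with the sup norm. If the supports of $y$ lie in $K^{(d)}$, then their union has at most $d + 1$ elements, so $y$ has at most $d + k$ nonzero coordinates. In particular, the subcomplex $Y'$ where the supports lie in $K^{(i)}$ has dimension at most $n$. We define $\pi \co Y \rightarrow X$ by taking the weighted average, in barycentric coordinates, of the barycenters of the simplices $\tau$, with weights proportional to $\sum_h y^h_\tau$. Each cube maps into one simplex of $K$, and at most $C$ cubes have image meeting any given simplex.

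We define a map $\Psi$ from the part of $\widetilde{K}$ over $K^{(i+1)}$ to $Y$. A point of a cell over $\sigma$ has coordinates $t_\tau$ in the barycentric subdivision of $\sigma$, and these are supported on a chain of faces. We lay intervals of lengths $t_\tau$ end to end along $[0, 1]$, in increasing order of $\tau$. Let $t^h_\tau$ be the length of the part of the interval of $\tau$ that lies in $[\frac{h-1}{k}, \frac{h}{k}]$. Then $\Psi$ sends our point to the tuple with
\[y^h_\tau = \left(1 + \frac{a^h_\tau}{L}\right)\frac{t^h_\tau}{\max_{\tau'} t^h_{\tau'}}\]
for the faces $\tau$ of $\sigma$, and with all other coordinates zero. This formula is continuous and compatible with passing to faces, and it gives a point of $Y$. The map $\pi \circ \Psi$ sends each cell over $\sigma$ into $\sigma$, so it is homotopic to the projection.

\begin{lemma}\label{lanes}
Let $(y_1, \ldots, y_N)$ be the image under $\Psi^N$ of a point of $\widetilde{Z}$.
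\begin{enumerate}
\item[(i)] All but at most $E$ of the $y_j$ lie in $Y'$.
\item[(ii)] Each $y_j$ has at most $i + 1$ coordinates that are not in $\frac{1}{L}\mathbb{Z}$.
\item[(iii)] A subset of $Y$ of diameter $d \leq \frac{1}{2}$ contains $y_j$ for at most $C(1 + dL)^k$ indices $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition~\ref{spread}(i). For a given $j$ and each $h$, we choose $\tau_h$ to maximize $t^h_\tau$. These simplices form a flag, and
\[(y_j)^h_{\tau_h} = 1 + a^h_{\tau_h}/L.\]
This accounts for $k$ of the at most $i + 1 + k$ nonzero coordinates, which proves (ii).

For (iii), we fix a point $y$ of the subset. If $y_j$ is also in the subset, then each $y^h_{\tau_h}$ is within $d$ of $1 + a^h_{\tau_h}/L$. In particular it is nonzero, so there are at most $(n + 1)^k$ possible flags. For each flag, there are at most $1 + 2dL$ possible values of each digit. Now we apply Lemma~\ref{digits}.
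\end{proof}

The map $\pi$ collapses the lanes, so we replace it with a map in general position. The next lemma is a standard kind of perturbation; compare~\cite{GG}. Simplices are given the metric in which all edges have length $1$.

\begin{lemma}\label{position}
For every $M$ there is $c_0 = c_0(n, M) > 0$ such that the following holds for all sufficiently small $s$. Let $P$ be a finite simplicial complex of dimension at most $n$, and let $f \co P \rightarrow X$ be continuous. Suppose that each simplex has image of diameter at most $s$, and that each ball of radius $s$ contains the images of at most $M$ vertices. Then $f$ is homotopic to a map $g$, within distance $4s$ of $f$, such that
\begin{enumerate}
\item[(i)] on each simplex, $g$ multiplies distances by factors between $c_0s$ and $s/c_0$; and
\item[(ii)] disjoint simplices with at most $n + 1$ vertices in total have images at distance at least $c_0s$.
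\end{enumerate}
\end{lemma}

\begin{proof}
We embed $X$ isometrically in a Euclidean space and treat the vertices one at a time. For a vertex $v$, consider the sets of at most $n$ earlier vertices whose $f$--images are within $10s$ of $f(v)$. We choose $g(v) \in X$ within $s$ of $f(v)$, at distance at least $c_1s$ from the affine span of the $g$--image of each such set. The number of spans is bounded in terms of $n$ and $M$, and each has dimension at most $n - 1$. Projecting to the tangent plane at $f(v)$ shows that each span excludes a fraction $O(c_1)$ of the available ball. So the choice is possible for some $c_1 = c_1(n, M) > 0$.

Now take $d + 1 \leq n + 1$ vertices whose $f$--images are within $10s$ of each other. Their $g$--images span a Euclidean simplex with edges at most $12s$ and volume at least $(c_1s)^d/d!$. So this simplex is an affine copy of the regular simplex of side $s$, with distortion bounded in terms of $n$ and $M$. For small $s$ it is nearly tangent to $X$, and the nearest-point projection to $X$ is $2$--bi-Lipschitz on it and moves its points by $O(s^2)$.

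We extend $g$ affinely over each simplex of $P$ and then project to $X$. This gives (i). It also gives (ii) when the $f$--images of the vertices are all within $10s$ of each other. In the remaining case the two images are at least $4s$ apart, because the image of a simplex is within $3s$ of the $f$--image of each of its vertices. Finally, $g$ is within $4s$ of $f$, so the two maps are homotopic.
\end{proof}

We apply Lemma~\ref{position} to $\pi$ on the barycentric subdivision of $Y'$, with $s = C\rho$. By the homotopy extension property, we obtain a map $g_0 \co Y \rightarrow X$ homotopic to $\pi$. It is $C\rho$--Lipschitz on each cube of $Y'$. A ball of radius at most $C\rho$ meets the images of a bounded number of simplices of $Y'$, so Lemma~\ref{position}(i) gives the following property.
\begin{equation}\label{preimage}
\begin{gathered}
\text{For $r \leq \rho$, the preimage in $Y'$ of a ball of radius $r$ under $g_0$}\\
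\text{is covered by $C$ sets of diameter at most $Cr/\rho$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The image of $\widetilde{Z}$ under $(g_0 \circ \Psi)^N$ represents $\zeta^{\times N}$. Let $r \leq c\rho$. By Lemma~\ref{lanes} together with \eqref{preimage} and \eqref{size-of-L}, in each configuration of this cycle the number of points in any ball of radius $r$ is at most
\[E + C(1 + rL/\rho)^k \leq E + C_1(1 + Nr^k/V),\]
where $C_1$ depends only on $n$. Suppose that $m \geq 2(E + C_1)$, and define $r$ by $Nr^k = mV/(2C_1)$. For large $N$ we have $r \leq c\rho$, and the cycle lies in $\Conf^m_{N, r}(X)$. This proves the lower bound, and Proposition~\ref{localization} gives the upper bound.
\end{proof}

\section{Disjoint balls}\label{disjoint}

We now assume that $2k \geq n + 3$, or equivalently $n \geq 2i + 3$. This leaves enough room to weave the lanes past each other. The $E$ points that may lie outside $Y'$ need separate treatment, because $E$ depends on $X$. The next lemma lets them push the other points out of their way.

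\begin{lemma}\label{push}
Given $E \geq 1$, the following holds for all sufficiently small $s$ and all $N$. Let $(x_1, \ldots, x_N)$ be a continuous family of $N$--tuples of distinct points of $X$, and let $\chi_1, \ldots, \chi_N$ be continuous functions from the parameter space to $[0, 1]$. Suppose that at each parameter at most $E$ of the $\chi_j$ are nonzero, and the points $x_j$ with $\chi_j < 1$ are at distance at least $s$ from each other. Then the family is homotopic in $X^N$ to a family in $\Conf^1_{N, s/4}(X)$.
\end{lemma}

\begin{proof}
Let $\delta = 1/(4E)$. For $j = 1, \ldots, N$ in turn, we move all the other points radially away from the current position of $x_j$, sending a point at distance $t$ to distance
\[t + \chi_j\max(0, s - \delta t).\]
This is continuous in the parameter, and it is homotopic to doing nothing. In Euclidean space such a move multiplies each distance by at least $1 - \delta$, because it does not decrease $t$ and its derivative in $t$ is at least $1 - \delta$. In $X$ the move is supported in a ball of radius $s/\delta$, so for small $s$ it multiplies each distance by at least $1 - 2\delta$.

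At each parameter at most $E$ of the moves are nontrivial, and $(1 - 2\delta)^E \geq \frac{1}{2}$. If $\chi_j = 1$, then just after the $j$th move all the other points are at distance at least $s$ from $x_j$. So every pair of points is at distance at least $s$ at some stage, and at distance at least $s/2$ at the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
It suffices to prove the lower bound for $m = 1$. For larger $m$ we can then divide the balls into $m$ nearly equal groups and take the product of the $m$ cycles.

We subdivide $Y$ into cubes of side $1/L$. Let $W$ be the barycentric subdivision of the $(i + 1)$--skeleton of this subdivision, and let $W' = W \cap Y'$. By Lemma~\ref{lanes}, the cycle $\Psi^N(\widetilde{Z})$ lies in the subcomplex of $W^N$ formed by the cells with the following two properties: all but at most $E$ factors lie in $W'$, and each vertex belongs to at most $M$ factors. Here $M$ is an integer depending only on $n$. We replace the cycle by a homologous cellular cycle in this subcomplex.

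Next we apply Lemma~\ref{lifting}. Each vertex of $W$ gets the labels $1, \ldots, 3M$, and every other simplex gets a single label. Two labels conflict if they are equal labels of the same vertex, for different indices $j$. We take $\beta_{uv} = 1/(3M)$ for these pairs of variables and $\beta_{uv} = 0$ for all others, so the sparseness hypothesis holds. The labeled complex $\widetilde{W}$ is a simplicial complex. We obtain a cycle $Z'$ in $\widetilde{W}^N$ in which the factors of each cell are pairwise disjoint, and all but at most $E$ of them lie in the part $\widetilde{W}'$ over $W'$. Let $f \co \widetilde{W} \rightarrow X$ be the projection to $W$ followed by $g_0$. Then $f^N(Z')$ represents $\zeta^{\times N}$.

Each simplex of $\widetilde{W}'$ has $f$--image of diameter at most $C\rho/L$. By \eqref{preimage}, the number of vertices of $\widetilde{W}'$ that map into any ball of this radius is bounded in terms of $n$. Two simplices have at most $2i + 4 \leq n + 1$ vertices in total. So for large $N$, Lemma~\ref{position} deforms $f$ on $\widetilde{W}'$ until any two disjoint simplices of $\widetilde{W}'$ have images at distance greater than $s = c\rho/L$. We extend this homotopy to $\widetilde{W}$. Because $\dim \widetilde{W} \leq i + 1$ and $n \geq 2(i + 1) + 1$, an arbitrarily small perturbation makes the resulting map an embedding $g \co \widetilde{W} \rightarrow X$. We keep the perturbation small enough that the distances remain greater than $s$.

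By compactness, $\widetilde{W}'$ has a neighborhood such that any two of its points that lie in disjoint simplices have $g$--images at distance greater than $s$. We choose a continuous function $\chi \co \widetilde{W} \rightarrow [0, 1]$ that is $0$ on $\widetilde{W}'$ and $1$ outside this neighborhood. For $(w_1, \ldots, w_N)$ in the support of $Z'$, we put $x_j = g(w_j)$ and $\chi_j = \chi(w_j)$. This family satisfies the hypotheses of Lemma~\ref{push} when $N$ is large, since $E$ is fixed and $s \rightarrow 0$. Therefore $\zeta^{\times N}$ fits in $\Conf^1_{N, s/4}(X)$, and by \eqref{size-of-L} we have
\[r_{N, 1} \geq \frac{s}{4} \geq c\,(V/N)^{1/k}. \qedhere\]
\end{proof}

\begin{question}\label{range}
Does Theorem~\ref{main}(a) hold for $2k = n + 1$ and $2k = n + 2$? These cases include minimal hypersurfaces in dimensions $3$ and $4$. Our proof loses them because the exceptional balls move on $(i + 1)$--dimensional cells.
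\end{question}

\section{Conclusion}

For the classes $\zeta^{\times N}$, homological localization gives the exact answer in the limit of large overlap. It gives the answer up to a dimensional constant for bounded overlap, and also for disjoint balls when $2k \geq n + 3$. The constant for disjoint balls remains open, and Gromov's product example suggests what it should be.

\begin{conjecture}
If $2k > n$, then $N\omega_k r_{N, 1}^k$ converges to $\Delta_kV$, where $\Delta_k$ is the density of the densest packing of $\mathbb{R}^k$ by equal balls.
\end{conjecture}

A more approachable problem may be to reverse the order of limits in Theorem~\ref{exact}, letting $N \rightarrow \infty$ with $m$ fixed and then letting $m \rightarrow \infty$. It would also be interesting to have a version of Theorem~\ref{main} for homotopy classes of families. The sums of labelings in Section~\ref{labels} produce cycles but do not produce maps.

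\begin{thebibliography}{99}

\bibitem{Alpert} H. Alpert, \emph{Restricting cohomology classes to disk and segment configuration spaces}, Topology Appl. \textbf{230} (2017), 51--76.

\bibitem{BCEIP} P. Beame, S. Cook, J. Edmonds, R. Impagliazzo, and T. Pitassi, \emph{The relative complexity of NP search problems}, J. Comput. System Sci. \textbf{57} (1998), 3--19.

\bibitem{BLVZ} A. Bj\"orner, L. Lov\'asz, S. Vre\'cica, and R. \v{Z}ivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. (2) \textbf{49} (1994), 25--39.

\bibitem{Blackwell} D. Blackwell, \emph{An analog of the minimax theorem for vector payoffs}, Pacific J. Math. \textbf{6} (1956), 1--8.

\bibitem{BDG} J.-D. Boissonnat, R. Dyer, and A. Ghosh, \emph{Delaunay triangulation of manifolds}, Found. Comput. Math. \textbf{18} (2018), 399--431.

\bibitem{Bowditch} B. Bowditch, \emph{Bilipschitz triangulations of Riemannian manifolds}, preprint, 2020.

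\bibitem{CL} N. Cesa-Bianchi and G. Lugosi, \emph{Prediction, learning, and games}, Cambridge University Press, 2006.

\bibitem{Clos} C. Clos, \emph{A study of non-blocking switching networks}, Bell System Tech. J. \textbf{32} (1953), 406--424.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea, and D. Tanr\'e, \emph{Lusternik-Schnirelmann category}, American Mathematical Society, 2003.

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Fleming} W. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. \textbf{121} (1966), 160--186.

\bibitem{FH} M. Freedman and M. Hastings, \emph{Building manifolds from quantum codes}, Geom. Funct. Anal. \textbf{31} (2021), 855--894.

\bibitem{Gromov} M. Gromov, \emph{Morse spectra, homology measures, spaces of cycles and parametric packing problems}, arXiv:1710.03616.

\bibitem{GG} M. Gromov and L. Guth, \emph{Generalizations of the Kolmogorov-Barzdin embedding estimates}, Duke Math. J. \textbf{161} (2012), 2549--2603.

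\bibitem{Guth} L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. \textbf{18} (2009), 1917--1987.

\bibitem{Ostrand} P. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\end{thebibliography}

\end{document}
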